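\documentclass[reqno]{amsart}
\usepackage[a4paper,hmargin=2.4cm,vmargin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Sp}{\mathbb S}
\newcommand{\FTAP}{F_{\rm TAP}}
\newcommand{\tO}{\widetilde O}
\newcommand{\hk}{\hat\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\atanh}{atanh}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\GOE}{GOE}
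\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}

\title{Uniform exact asymptotics for the Bray--Moore determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kac--Rice formula for the number of TAP solutions of the Sherrington--Kirkpatrick model contains the expected modulus of the determinant of a conditioned Hessian. Belius, Concetti and Genovese computed it up to a factor $\exp(O(N^{119/120}))$, away from the boundary of the cube of magnetisations. We compute it up to a factor $1+o(1)$, uniformly over all non-zero points of the open cube, at every temperature and external field. The prefactor accounts for an isolated zero mode, and it has an explicit Airy crossover where the Plefka condition is saturated. We also determine the exponential growth of the expected absolute determinant of a GOE matrix plus an arbitrary symmetric matrix, with an error of the optimal order $(\log N)/N$.
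\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Counting the critical points of a random function by the Kac--Rice formula \cite{AW} leads to the expected modulus of the determinant of a conditioned Hessian. For isotropic Gaussian landscapes this Hessian is a GOE matrix shifted by a scalar, and the expectation can be written in terms of the mean density of GOE eigenvalues \cite{Fyo04,ABC}. Without isotropy it is usually known only at exponential scale \cite{BBM}. We consider one of the oldest examples of the second kind, which comes from the count of the metastable states of the Sherrington--Kirkpatrick model by Bray and Moore \cite{BM}, and we determine it up to a factor tending to one.

Let $\beta>0$ and $h\in\R$, and put $t:=2\beta^2$ and $s:=t/N$. We write $W\sim\GOE_n(s)$ if $W$ is a centred Gaussian symmetric $n\times n$ matrix with independent entries on and above the diagonal and $\E W_{ij}^2=s(1+\delta_{ij})$. For $W\sim\GOE_N(s)$ the free energy of Thouless, Anderson and Palmer \cite{TAP} is
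\[
\FTAP(m):=\frac12(m,Wm)+h\sum_{i=1}^Nm_i+\Ent(m)+\frac{N\beta^2}{2}(1-Q)^2,\qquad Q:=\frac{\|m\|^2}{N},\quad m\in(-1,1)^N,
\]
where $\Ent(m)$ is the entropy of independent signs with means $m_i$. Thus
\begin{equation}\label{eq:derivs}
\nabla\FTAP(m)=Wm+h-\atanh m-t(1-Q)m,\qquad \nabla^2\FTAP(m)=W-D_N(m)+\frac{2t}{N}mm^T,
\end{equation}
with $D_N(m):=\diag\big((1-m_i^2)^{-1}+t(1-Q)\big)$. The variance $2\beta^2/N$ is the one that matches the Onsager term and formula \eqref{eq:Ups} below, and we read the results of \cite{BCG} in this normalisation. For $m\ne0$ the Bray--Moore determinant is
\[
\mathcal E_N(m):=\E\big[\,|\det\nabla^2\FTAP(m)|\ \big|\ \nabla\FTAP(m)=0\,\big].
\]

Bray and Moore discarded the modulus and the rank-one term in \eqref{eq:derivs}, and arrived at the exponential rate
\begin{equation}\label{eq:Ups}
\Upsilon(\beta,m):=\min_{g\le 1-Q}\Big(\beta^2g^2+\frac1N\log\det\big(D_N(m)-tg\big)\Big).
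\end{equation}
Both simplifications affect the prefactor. Kurchan \cite{Kur} observed that the count without the modulus is a topological invariant, so that an exponentially large answer must come with a vanishing prefactor. Aspelmeier, Bray and Moore \cite{ABM}, and then Parisi and Rizzo \cite{PR}, argued that the rank-one term creates an isolated eigenvalue which is zero on the dominant solutions. In \cite{ABM} this eigenvalue is expected to be of order $N^{-1/2}$ at finite $N$.

The first rigorous result was an upper bound of Fan, Mei and Montanari \cite{FMM}. Belius, Concetti and Genovese \cite[Theorem 1.1]{BCG} then proved that
\begin{equation}\label{eq:BCG}
\frac1N\log\mathcal E_N(m)=\Upsilon(\beta,m)+\frac1N\log\mathcal P(m)+O(N^{-1/120})
\qquad\text{if }\max_i|m_i|\le1-e^{-c_0\sqrt N}\text{ and }v\ne0.
\end{equation}
Here $c_0>0$ is fixed and
\[
v:=\atanh m-h+t(1+Q)m-D_N(m)m,\qquad
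\mathcal P(m):=\frac{\|v\|^2}{\|m\|^2}+\frac{|(m,v)|}{\|m\|^2}-\frac{(m,v)^2}{\|m\|^4}.
\]
Closer to the boundary of the cube they obtain an upper bound only. The error in \eqref{eq:BCG} is far too large to detect the polynomial prefactors discussed in \cite{Kur,ABM,PR}.

Our result involves four functions of $m$. Let $g_*$ be the minimiser in \eqref{eq:Ups}, let $G:=(D_N(m)-tg_*)^{-1}$, and set
\begin{gather}
\kappa:=1-s\Tr G^2,\qquad \gamma:=s\Tr G^3,\label{eq:kappa}\\
\theta:=\frac{(m,Gv)^2-(m,Gm)\,(v,m+Gv)}{\|m\|^4},\qquad
\chi:=\frac{(m,Gm)}{\|m\|^4}\,\Big\|Gv-\frac{(m,Gv)}{(m,Gm)}\,Gm\Big\|^2.\label{eq:theta}
\end{gather}
If the Plefka condition $s\sum_i(1-m_i^2)^2\le1$ of \cite{Ple} holds, then $G=\diag(1-m_i^2)$. In all cases $\kappa\ge0$, and $\kappa=0$ exactly when the Plefka condition is an equality (Lemma \ref{lem:var}). We write $\kappa_N:=\max(\kappa,N^{-1/3})$.

For $\alpha\ge0$ define two positive functions on $\R$ by
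\begin{align}
q_\alpha(x)&:=\int_0^\infty\tau\Big[\big(x\Ai(\alpha^2+\tau)-\Ai'(\alpha^2+\tau)\big)^2+\tau\Ai(\alpha^2+\tau)^2\Big]d\tau,\label{eq:q}\\
p_\alpha(x)&:=e^{2\alpha^3/3}\int_0^\infty\rho^4\exp\Big(\frac{\alpha^2\rho^2}{2}-\frac{(x+\rho^2)^3-x^3}{6}\Big)\,q_\alpha(x+\rho^2)\,d\rho,\label{eq:p}
\end{align}
where $\Ai$ is the Airy function. The prefactor is
\begin{equation}\label{eq:Lambda}
\Lambda(\theta,\chi):=\frac{1}{(s\gamma^2)^{1/6}}\int_\R\Big|\theta-\chi\Big(\frac s\gamma\Big)^{1/3}(\alpha+x)\Big|\,p_\alpha(x)\,dx,
\qquad\text{with }\alpha:=\frac{\kappa}{2(s\gamma^2)^{1/3}}.
\end{equation}

\begin{theorem}\label{thm:main}
For every $\beta>0$ there are constants $C,N_0$, depending only on $\beta$, such that for all $N\ge N_0$, all $h\in\R$ and all $m\in(-1,1)^N\setminus\{0\}$,
\[
\mathcal E_N(m)=(1+r_N)\,e^{N\Upsilon(\beta,m)}\,\Lambda(\theta,\chi),\qquad
|r_N|\le\frac{(\log N)^C}{\sqrt N\,\kappa_N}\le\frac{(\log N)^C}{N^{1/6}}.
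\]
Both sides vanish if and only if $v=0$.
\end{theorem}

There is no condition on the distance of $m$ from the boundary of the cube, from the origin, or from the surface $\kappa=0$. The next statement gives simpler forms of the prefactor. In it $\xi$ is a standard Gaussian variable, and $X\simeq Y$ means $cY\le X\le CY$.

\begin{corollary}\label{cor:main}
The following hold for all $h\in\R$ and $m\in(-1,1)^N\setminus\{0\}$, with constants depending only on $\beta$.
\begin{enumerate}[(i)]
\item For all $N\ge1$,
\[
\mathcal E_N(m)\simeq\frac{e^{N\Upsilon(\beta,m)}}{\sqrt{\kappa_N}}\Big(|\theta|+\frac{\chi}{\sqrt{N\kappa_N}}\Big).
\]
\item If $N\ge N_0$ and $\kappa\ge N^{-1/3}$, then
\[
\mathcal E_N(m)=\Big(1+O\Big(\frac1{\sqrt{N\kappa^3}}+\frac{(\log N)^C}{\sqrt N\,\kappa}\Big)\Big)\,
\frac{e^{N\Upsilon(\beta,m)}}{\sqrt\kappa}\ \E\Big|\theta+\frac{2\beta\chi}{\sqrt{N\kappa}}\,\xi\Big|.
\]
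\item For all $N\ge1$, if $v\neq0$, then
\[
\big|\log\mathcal E_N(m)-N\Upsilon(\beta,m)-\log\mathcal P(m)\big|\le C+\tfrac12\log N+3\max_i\log\frac1{1-m_i^2}.
\]
\end{enumerate}
\end{corollary}

By (iii), the error in \eqref{eq:BCG} is $O(N^{-1/2})$. With the prefactor $\mathcal P$ this rate cannot be improved and the cutoff cannot be dropped (Remark \ref{rem:sharp}). The change of prefactor is therefore needed to cover the whole cube.

Up to a positive factor, $\theta$ is the deterministic approximation of the Schur complement of $-\nabla^2\FTAP(m)$ in the direction of $m$. Its vanishing is the mechanism behind the zero mode of \cite{ABM,PR}. Part (ii) shows that for $\kappa\simeq1$ the prefactor drops to order $\chi N^{-1/2}$ on the set $\theta=0$, and it gives the exact profile of this dip. The function $\mathcal P$, which vanishes only when $v=0$, does not see it.

Theorem \ref{thm:main} identifies the Kac--Rice integrand up to a factor $1+o(1)$ on its whole domain. We do not evaluate the resulting integral here, and we do not claim that the bound on $r_N$ is optimal.

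We deduce Theorem \ref{thm:main} from a result on deformed GOE matrices with a deterministic border. Neither the deformation nor the border needs to be bounded.

\begin{theorem}\label{thm:border}
Let $t>0$, $s=t/N$, $2\le n\le N$ and $W\sim\GOE_n(s)$. Let $A\ge I$ be a real symmetric $n\times n$ matrix, and let $\omega\in\R$, $\kappa\ge0$ and $\gamma>0$ satisfy
\begin{equation}\label{eq:hyp}
|\omega-s\Tr A^{-1}|\le s,\qquad|1-\kappa-s\Tr A^{-2}|\le s,\qquad|\gamma-s\Tr A^{-3}|\le s.
\end{equation}
There are constants $C,N_0$, depending only on $t$, such that for $N\ge N_0$, all $a\in\R$ and all $b\in\R^n$,
\begin{equation}\label{eq:border}
\E\left|\det\begin{pmatrix}a&b^T\\ b&A+\omega-W\end{pmatrix}\right|
=(1+r_N)\,e^{\omega^2/2s}\det A\ \Lambda\big(a-(b,A^{-1}b),\,\|A^{-1}b\|^2\big),
\end{equation}
where $|r_N|\le(\log N)^C/(\sqrt N\kappa_N)$ and $\Lambda$ is given by \eqref{eq:Lambda}.
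\end{theorem}

The same tools apply, with less precision, to an arbitrary deformation. Let $\nu_D$ be the empirical spectral measure of $D$, let $\mu_{{\rm sc},t}$ be the semicircle law of variance $t$, and let $\boxplus$ denote free additive convolution.

\begin{theorem}\label{thm:general}
There is an absolute constant $C$ such that for all $t>0$, $N\ge2$ and every real symmetric $N\times N$ matrix $D$, with $W\sim\GOE_N(t/N)$,
\[
\Big|\frac1N\log\E|\det(D-W)|-\int\log|x|\,(\nu_D\boxplus\mu_{{\rm sc},t})(dx)\Big|\le\frac{C\log N}{N}.
\]
The order $(\log N)/N$ cannot be improved.
\end{theorem}

The general theory of such asymptotics is due to Ben Arous, Bourgade and McKenna \cite{BBM}. In \cite[Theorem 1.2]{BCG} the error is at best $O(N^{-1/60})$, under a bound on $\|D\|_{\rm op}$. Chen, Lu and Sen \cite[Theorem D.6]{CLS} obtain an error $o(1)$ uniformly in $D$, with the mean spectral measure in place of the free convolution. Recent work on the generalised TAP free energy \cite{Bou,Pei} also concerns the exponential scale. For a scalar deformation and no border, exact asymptotics, including those at the spectral edge, follow from the GOE density \cite{Fyo04,Fyo15}.

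Our proof does not use concentration of the spectral measure. It starts from the Kac--Rice formula for the linear equation $M\phi=b$, where $M=A+\omega-W$. Under the measure tilted by $|\det M|$, the Jacobian of this equation supplies a second factor $|\det M|$. The density of $M^{-1}b$ then involves only $(\det M)^2$, which is a polynomial. Its mean is a double integral, by the duality of Br\'ezin and Hikami \cite{BH} and Desrosiers \cite{Des}. This gives an exact formula with a non-negative integrand, which we analyse by steepest descent. The formula is related to Fyodorov's representation of $|\det M|$ as a regularised ratio $(\det M)^2/|\det M|$ \cite{Fyo04}; here the vector $b$ takes the place of the regularisation. The reduction of the conditioned Hessian to a bordered matrix is taken from \cite{FMM,BCG}.

The paper is organised as follows. Section \ref{sect:exact} contains the exact identities. In Section \ref{sect:cross} we study the integral that produces $\Lambda$. Theorem \ref{thm:border} is proved in Section \ref{sect:border} and Theorem \ref{thm:general} in Section \ref{sect:general}. In Section \ref{sect:TAP} we return to the TAP free energy and prove Theorem \ref{thm:main} and Corollary \ref{cor:main}.

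\subsection{Notation}
We write $(x,y)=\sum_ix_iy_i$, also for complex vectors, and $\|\cdot\|$ for the Euclidean norm. Scalars are identified with multiples of the identity matrix. The unit sphere of $\R^n$ is $\Sp$, and integrals over it are with respect to surface measure. The density of the law $\mathcal N(0,sI_n)$ is $\varphi$. The contour $\Gamma$ runs along two rays, from $\infty e^{-2\pi i/3}$ to $0$ and from $0$ to $\infty e^{2\pi i/3}$.

The constants $c,C>0$ depend only on $t$ and may change from line to line, and $X\lesssim Y$ means $X\le CY$. We put $L:=\log N$ and write $\tO(X)$ for a quantity bounded in modulus, or in norm, by $CL^CX$. For a $C^1$ function $\Phi$ on a planar domain, $\mm_\Phi$ is the measure $2\delta(\Phi)\,dx\,d\rho$, that is, arc length on $\{\Phi=0\}$ multiplied by $2/\|\nabla\Phi\|$.

\section{Squared determinants and a linear Kac--Rice formula}\label{sect:exact}

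In this section $2\le n\le N$, $K$ is a real symmetric $n\times n$ matrix, $W\sim\GOE_n(s)$ and $M:=K-W$.

For a real or complex symmetric matrix $B$, $u\in\Sp$ and $\zeta\in\R^n$, let $B[u,\zeta]$ be the symmetric matrix that maps $u$ to $\zeta$ and has the same compression $B'$ to $u^\perp$ as $B$. If $B$ is invertible and $(u,B^{-1}u)\ne0$, block inversion gives
\begin{equation}\label{eq:block}
\det B'=(u,B^{-1}u)\det B,\qquad (B')^{-1}=B^{-1}-\frac{B^{-1}uu^TB^{-1}}{(u,B^{-1}u)},
\end{equation}
where $(B')^{-1}$ is extended by zero on $u$. By the Schur formula,
\begin{equation}\label{eq:schur}
\frac{\det B[u,\zeta]}{\det B}=(u,B^{-1}\zeta)^2+(u,B^{-1}u)\big((u,\zeta)-(\zeta,B^{-1}\zeta)\big),
\end{equation}
and this extends to every invertible $B$ by continuity.

The compression $W'$ of $W$ to $u^\perp$ is a $\GOE_{n-1}(s)$ matrix independent of $Wu$. Hence, conditionally on $Mu=\zeta$, the matrix $M$ is distributed as $K[u,\zeta]-W'$, with $W'$ extended by zero.

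The first lemma is a case of the duality in \cite{BH,Des}. We include a short proof to fix the constants.

\begin{lemma}\label{lem:dual}
Let $P(\lambda):=\det(K-\lambda)$. Then
\begin{equation}\label{eq:dual}
\E(\det M)^2=\frac{1}{24\pi s^3}\iint_{\R^2}(\eta_1-\eta_2)^4\prod_{j=1,2}e^{-\eta_j^2/2s}P(i\eta_j)\,d\eta_j.
\end{equation}
The same formula gives $\E[(\det M)^2\mid Mu=\zeta]$ if $P(\lambda)$ is replaced by $\det\big((K-\lambda)[u,\zeta]\big)$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the constant coefficient second order operator in $K$ for which $\E F(K-W)=e^{s\mathcal L}F(K)$ for all polynomials $F$. Take $F:=P(x_1)P(x_2)$ and put $R_j:=(K-x_j)^{-1}$. For symmetric $U,U'$ we have
\[
\E[\Tr(UW)\Tr(U'W)]=2s\Tr(UU'),\qquad \E\Tr(UWUW)=s(\Tr U)^2+s\Tr U^2.
\]
It follows that $\mathcal LP=-\frac12P''$ and $\mathcal LF=-\frac12(\partial_1^2+\partial_2^2)F+2\Tr(R_1R_2)F$. Since $R_1R_2=(R_1-R_2)/(x_1-x_2)$ and $(\Tr R_j)F=-\partial_jF$, we get
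\[
\mathcal LF=-\mathcal AF,\qquad \mathcal A:=\frac12(\partial_1^2+\partial_2^2)+\frac{2}{x_1-x_2}(\partial_1-\partial_2).
\]
The operator $\mathcal A$ preserves symmetric polynomials in $(x_1,x_2)$, is homogeneous of degree $-2$, and commutes with $\mathcal L$. Therefore $\E(\det M)^2=e^{-s\mathcal A}F(0,0)$, which is the value at the origin of $e^{s\mathcal A}$ applied to $F(ix_1,ix_2)$.

In the coordinates $(x_1+x_2)/\sqrt2$ and $|x_1-x_2|/\sqrt2$, the operator $\mathcal A$ generates a Brownian motion and an independent five-dimensional Bessel process. Started at the origin, and symmetrised in $(x_1,x_2)$, this process has density $(24\pi s^3)^{-1}(x_1-x_2)^4e^{-(x_1^2+x_2^2)/2s}$ at time $s$. This proves \eqref{eq:dual}, in any dimension.

For the conditional statement suppose $(u,\zeta)\ne0$. Take the Schur complement of the entry $(u,\zeta)$ in $K[u,\zeta]-W'$ and apply \eqref{eq:dual} in dimension $n-1$. The case $(u,\zeta)=0$ follows by continuity.
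\end{proof}

\begin{lemma}\label{lem:KR}
Let $\Xi\ge0$ be a measurable function of a matrix and a vector. For almost every $b\in\R^n$,
\[
\E\,\Xi(M,M^{-1}b)=\int_\R\frac{e^{-\lambda^2/2s}\,d\lambda}{\sqrt{2\pi s}}\int_0^\infty\frac{d\rho}{\rho}\int_\Sp du\ \varphi\big((K-\lambda)u-\rho b\big)\,
\E\big[|\det M|\,\Xi(M,u/\rho)\,\big|\,Mu=\rho b\big].
\]
\end{lemma}

\begin{proof}
Let $\psi\ge0$ be a test function. Since $M$ is almost surely invertible,
\[
\int\psi(b)\,\Xi(M,M^{-1}b)\,db=\int\psi(M\phi)\,|\det M|\,\Xi(M,\phi)\,d\phi.
\]
Take expectations and condition on $M\phi$, whose density we call $\pi_\phi$. As $\psi$ is arbitrary, for almost every $b$
\[
\E\,\Xi(M,M^{-1}b)=\int\pi_\phi(b)\,\E\big[|\det M|\,\Xi(M,\phi)\,\big|\,M\phi=b\big]\,d\phi.
\]
Write $\phi=u/\rho$ with $u\in\Sp$. Then $d\phi=\rho^{-n-1}d\rho\,du$ and $\pi_\phi(b)=\rho^n\pi_u(\rho b)$. Finally, $Wu$ has covariance $s(I+uu^T)$. It is therefore distributed as $\lambda u+w$ with $\lambda\sim\mathcal N(0,s)$ and $w\sim\mathcal N(0,sI_n)$ independent. This gives the stated expression for $\pi_u(\rho b)$.
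\end{proof}

The last lemma will be used to bound integrals of this type.

\begin{lemma}\label{lem:ball}
\begin{enumerate}[(i)]
\item Let $\psi,\psi^*\ge0$ satisfy $\psi(u,\rho)\le\psi^*(\tau u,\tau\rho)$ for all $u\in\Sp$, $\rho>0$ and $\tau\in[1-\frac1N,1]$. Then
\[
\int_0^\infty d\rho\int_\Sp\psi\,du\le4N\int_0^\infty d\rho\int_{\|u\|\le1}\psi^*\,du.
\]
\item For a real symmetric matrix $B$, $\zeta\in\R^n$, $s'>0$ and $\eta\in\R$,
\[
\int_{\|u\|\le1}e^{-\|Bu-\zeta\|^2/2s'}du\le\frac{(2\pi s')^{n/2}\,e^{\eta^2/2s'}}{|\det(B-i\eta)|}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), integrate over $\tau$. The map $(\tau,u,\rho)\mapsto(\tau u,\tau\rho)$ is injective and has Jacobian $\tau^n\ge1/4$. For (ii), multiply the integrand by $e^{\eta^2(1-\|u\|^2)/2s'}\ge1$ and integrate over $\R^n$. The function $\|Bu-\zeta\|^2+\eta^2\|u\|^2$ has a non-negative minimum and quadratic part $(u,(B^2+\eta^2)u)$.
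\end{proof}

\section{The crossover function}\label{sect:cross}

We first describe $\Lambda$ in coordinates in which its parameters range over a compact set. For $k=(k_2,k_3)\in[0,\infty)^2\setminus\{0\}$, real $x,\xi,\vartheta$ and $\rho\ge0$, let
\begin{gather*}
f_k(z):=\frac{k_2z^2}{2}-\frac{k_3z^3}{3},\qquad \Phi_k(x,\rho):=\rho^2+2k_3x-k_2,\\
\mathcal D_k(x,\rho,\xi):=\frac1{24\pi}\int_\Gamma\int_\Gamma(z_1-z_2)^4\prod_{j=1,2}e^{f_k(z_j)}\Big(\rho^3+k_3\big(\xi+\rho(x-z_j)\big)\Big)\frac{dz_j}{i},\\
F_k(x,\rho):=\frac{e^{-f_k(x)}}{\sqrt{2\pi}}\,|\rho(\vartheta-x)-\xi|\,\mathcal D_k(x,\rho,\xi),\qquad
\mathcal I_k(\vartheta):=\E\int_{\rho>0}F_k\,d\mm_{\Phi_k}.
\end{gather*}
The expectation is over a standard Gaussian $\xi$. On the curve $\Phi_k=0$ the measure $\mm_{\Phi_k}$ equals $dx/\rho$, and also $d\rho/k_3$ if $k_3>0$. Let $\mathcal K:=\{k\in[0,1]^2:\max(k_2,k_3)=1\}$.

\begin{lemma}\label{lem:airy}
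We have $\mathcal D_k>0$ for $\rho>0$. If $k_3>0$ and $2\alpha=k_2k_3^{-2/3}$, then
\begin{equation}\label{eq:airy}
\mathcal I_k(\vartheta)=k_3^{-2/3}\int_\R\big|k_3^{1/3}\vartheta-\alpha-X\big|\,p_\alpha(X)\,dX.
\end{equation}
\end{lemma}

\begin{proof}
If $k_3=0$, we move $\Gamma$ to the imaginary axis and find $\mathcal D_k=\rho^6/k_2^3$. If $k_3>0$, the substitution $(x,z,\rho)\to(k_3^{-1/3}x,k_3^{-1/3}z,k_3^{1/3}\rho)$ reduces both claims to $k=(2\alpha,1)$. In that case
\[
f_k(\alpha+z)=\tfrac23\alpha^3+\sigma z-\tfrac13z^3,\qquad\sigma:=\alpha^2.
\]
Write
\[
\langle U\rangle:=\frac1{(2\pi i)^2}\int_\Gamma\int_\Gamma U\,(z_1-z_2)^4\prod_{j=1,2}e^{\sigma z_j-z_j^3/3}\,dz_j.
\]
We expand $(z_1-z_2)^4$ and use $\frac1{2\pi i}\int_\Gamma z^je^{\sigma z-z^3/3}dz=\Ai^{(j)}(\sigma)$ together with $\Ai''=\sigma\Ai$. This gives
\[
\langle1\rangle=12B_1,\qquad\langle z_1+z_2\rangle=-12B_0,\qquad\langle z_1z_2\rangle=6\Ai^2-12\sigma B_1,
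\]
where the Airy functions are evaluated at $\sigma$ and
\[
B_0:=\Ai'^2-\sigma\Ai^2=\int_\sigma^\infty\Ai(\tau)^2d\tau,\qquad
B_1:=\frac{2\sigma^2\Ai^2-2\sigma\Ai'^2-\Ai\Ai'}{3}=\int_\sigma^\infty(\tau-\sigma)\Ai(\tau)^2d\tau.
\]
Integrating by parts in \eqref{eq:q} we find $q_\alpha(\lambda)=(\lambda^2-\sigma)B_1+\lambda B_0+\frac12\Ai^2$. Hence $\langle(\lambda-z_1)(\lambda-z_2)\rangle=12q_\alpha(\lambda)$, and
\[
\mathcal D_k=2\pi e^{4\alpha^3/3}\rho^2\,q_\alpha(\rho^2+X)>0,\qquad X:=x-\alpha+\xi/\rho.
\]
On the curve $\Phi_k=0$ we have $x=\alpha-\rho^2/2$, so $X=\xi/\rho-\rho^2/2$ and
\[
\mathcal I_k(\vartheta)=\sqrt{2\pi}\,e^{2\alpha^3/3}\int_0^\infty\rho^3e^{\alpha^2\rho^2/2-\rho^6/24}\,\E\big[|\vartheta-\alpha-X|\,q_\alpha(\rho^2+X)\big]\,d\rho.
\]
The density of $X$ is $(2\pi)^{-1/2}\rho\,e^{-\rho^2(X+\rho^2/2)^2/2}$. Inserting it yields \eqref{eq:airy} with $p_\alpha$ as in \eqref{eq:p}.
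\end{proof}

\begin{lemma}\label{lem:I}
Uniformly in $k\in\mathcal K$ and $\vartheta\in\R$ we have $\mathcal I_k(\vartheta)\simeq1+|\vartheta|$. If $k_2=1$, then
\begin{equation}\label{eq:gauss}
\mathcal I_k(\vartheta)=(1+O(k_3))\,\E|\vartheta+\sqrt2\,\xi|.
\end{equation}
\end{lemma}

\begin{proof}
On $\Gamma$ we have $\re f_k(z)=-k_2|z|^2/4-k_3|z|^3/3$. Thus $\mathcal D_k$ is a polynomial in $(x,\rho,\xi)$ whose coefficients are Lipschitz functions of $k\in\mathcal K$.

Next, suppose $\Phi_k(x,\rho)\le1$, so that $2k_3x\le k_2+1$. If $k_2=1$ this gives $f_k(x)\ge x^2/6$. If $k_3=1$ it gives $x\le1$, and $f_k(x)\ge-x^3/3$. In both cases
\begin{equation}\label{eq:fk}
f_k(x)\ge x^2/6-1\qquad\text{on }\{\Phi_k\le1\}.
\end{equation}
Moreover, for every integer $j$,
\begin{equation}\label{eq:mass}
\mm_{\Phi_k}(\{j\le x\le j+1\})\lesssim1+|j|.
\end{equation}
Indeed, if $4k_3(1+|j|)\le1$, then $k_2=1$ and $\rho^2\ge1/2$ on this part of the curve. Otherwise $\rho$ ranges over an interval of length at most $\sqrt{2k_3}$, so the mass is at most $\sqrt{2/k_3}$. The bound $\mathcal I_k(\vartheta)\lesssim1+|\vartheta|$ follows from \eqref{eq:fk} and \eqref{eq:mass}.

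For the lower bound, restrict the integral to $x\in[-2,-1]$ and $|\xi|\le1$. There $\rho^2\in[1,5]$, so $\mathcal D_k\ge c$ by Lemma \ref{lem:airy} and compactness. Also $\int_{-1}^1|\rho(\vartheta-x)-\xi|\,d\xi\ge c(1+|\vartheta|)$.

Finally let $k_2=1$. For $k_3=0$ we have $\rho=1$ and $\mathcal D_k=1$, which gives \eqref{eq:gauss} with no error. For $k_3>0$, the region $|x|>1/(4k_3)$ contributes $O(k_3)(1+|\vartheta|)$ to $\mathcal I_{(1,k_3)}$ and to $\mathcal I_{(1,0)}$, by \eqref{eq:fk} and \eqref{eq:mass}. For $|x|\le1/(4k_3)$ consider the integrand $F_{(1,k')}(x,\rho)/\rho$ at $\rho=\sqrt{1-2k'x}$. It is Lipschitz in $k'\in[0,k_3]$, with constant at most $C(1+|\vartheta|)(1+|x|+|\xi|)^Ce^{-x^2/6}$. This proves \eqref{eq:gauss}.
\end{proof}

We shall meet the same integral over a slightly perturbed curve. Let $\mathcal R:=[-L,L]\times[0,L]$.

\begin{lemma}\label{lem:stab}
Let $N$ be large, $k\in\mathcal K$, $|\xi|\le L^2$ and $N^{-1}\le\epsilon\le N^{-1/7}$. Suppose that $\|\Phi-\Phi_k\|_{C^1(\mathcal R)}\le\epsilon$. Then $\nabla\Phi\ne0$ on $\{\Phi=0\}$, $\mm_\Phi(\mathcal R)=\tO(1)$, and
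\[
\int_{\mathcal R}F_k\,d\mm_\Phi=\int_{\rho>0}F_k\,d\mm_{\Phi_k}+\tO(\epsilon)(1+|\vartheta|).
\]
\end{lemma}

\begin{proof}
Both curves lie in the convex set $\{\Phi_k\le1\}$. On its intersection with $\mathcal R$, the function $F_k$ and its gradient are $\tO(1)(1+|\vartheta|)e^{-x^2/6}$, by \eqref{eq:fk}. The part of $\{\Phi_k=0\}$ outside $\mathcal R$ has $|x|>L$, and it contributes $O(e^{-cL^2})(1+|\vartheta|)$ by \eqref{eq:fk} and \eqref{eq:mass}.

Suppose $k_3\le1/(4L)$. Then $k_2-2k_3x\in[\frac12,\frac32]$ on $\mathcal R$. For each $x$, the functions $\Phi(x,\cdot)$ and $\Phi_k(x,\cdot)$ have exactly one zero each. These zeros are $O(\epsilon)$ apart, and the weights $2/\partial_\rho\Phi$ and $2/\partial_\rho\Phi_k$ at them are bounded and differ by $O(\epsilon)$. Integrating over $x$ proves the claims.

Suppose $k_3>1/(4L)$. Then $\partial_x\Phi=2k_3(1+O(L\epsilon))$ on $\mathcal R$. For each $\rho$, the functions $\Phi(\cdot,\rho)$ and $\Phi_k(\cdot,\rho)$ have at most one zero each in $[-L,L]$. If one of them vanishes in $[-L/2,L/2]$, the other has a zero at distance $O(L\epsilon)$. The remaining zeros contribute $\tO(e^{-L^2/24})(1+|\vartheta|)$. Integrating over $\rho$ proves the claims in this case too.
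\end{proof}

\section{Proof of Theorem \ref{thm:border}}\label{sect:border}

Throughout this section $N$ is large. By \eqref{eq:hyp} we have $\kappa,\gamma\lesssim1$. H\"older's inequality gives $1-\kappa-s\le t^{1/3}(\gamma+s)^{2/3}$, so $\kappa+\gamma\ge c$. Define
\begin{equation}\label{eq:scales}
\hk:=\max\big(\kappa,(s\gamma^2)^{1/3}\big),\qquad\ell:=\sqrt{s/\hk},\qquad\eps:=\frac{\sqrt s}{\hk},\qquad
k:=\Big(\frac{\kappa}{\hk},\frac{\gamma\ell}{\hk}\Big).
\end{equation}
Then $k\in\mathcal K$ and $\hk\simeq\kappa_N$. We shall often use
\[
\ell\sqrt{\hk}=\sqrt s,\qquad \ell=\eps\sqrt{\hk},\qquad\ell^2=\eps\sqrt s,\qquad\sqrt s\lesssim\ell\lesssim\eps\lesssim N^{-1/6}.
\]
Since $k_3^{2/3}=(s\gamma^2)^{1/3}/\hk$, Lemma \ref{lem:airy} shows that
\begin{equation}\label{eq:LI}
\Lambda(\theta,\chi)=\chi\,\eps\,\mathcal I_k\Big(\frac{\theta}{\chi\ell}\Big)\qquad\text{for }\chi>0.
\end{equation}
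By Lemma \ref{lem:I}, $(1+|x|)p_\alpha(x)$ is then integrable, so $\Lambda$ is continuous.

Let $a_j\ge1$ be the eigenvalues of $A$, and put
\[
Z:=e^{\omega^2/2s}\det A,\qquad f(z):=\frac{2\omega z+z^2}{2s}+\sum_{j=1}^n\log\Big(1-\frac z{a_j}\Big),\quad z\in\C\setminus[1,\infty).
\]
The next lemma gives descent and ascent rays for $f$ that work for all $A\ge I$.

\begin{lemma}\label{lem:f}
For $|z|\le L$ we have $f(\ell z)=f_k(z)+\tO(\eps)$. Moreover
\[
\re f(\ell z)\le C-c|z|^2\quad\text{if }z\in\Gamma,\qquad\re f(\ell z)\ge c|z|^2-C\quad\text{if }\arg z\in\{\pi/5,\pi\}.
\]
\end{lemma}

\begin{proof}
Let $\Theta(z):=\log(1-z)+z+z^2/2$. By \eqref{eq:hyp},
\[
f(z)=\frac{\kappa z^2}{2s}+\sum_j\Theta(z/a_j)+O(|z|+|z|^2).
\]
The first claim follows from $\Theta(z)=-z^3/3+O(|z|^4)$, the last condition in \eqref{eq:hyp}, and $N\ell^4=t\eps^2$. For the others we compute
\[
\frac{d}{d\tau}\re\Theta(\tau e^{i\phi})=\tau^2\,\frac{\tau\cos2\phi-\cos3\phi}{|1-\tau e^{i\phi}|^2}.
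\]
Let $\varsigma=-1$ if $\phi=\pm2\pi/3$, and $\varsigma=1$ if $\phi\in\{\pi/5,\pi\}$. In each case $\varsigma\cos2\phi\ge0.3$ and $-\varsigma\cos3\phi\ge0.3$. Hence $\varsigma\re\Theta(\tau e^{i\phi})\ge\tau^3/(10(1+\tau))$. Since $a_j\ge1$,
\[
\varsigma\re f(\tau e^{i\phi})\ge\frac1{10s}\Big(\kappa\tau^2+\frac{\gamma\tau^3}{1+\tau}\Big)-C(\tau+\tau^2).
\]
For $\tau\le\ell$ the right side is at least $-C$. For $\tau\ge\ell$ we have $\tau/(1+\tau)\ge\ell/2$, so it is at least
\[
\Big(\frac{k_2+k_3/2}{10}-C\ell\Big)\frac{\tau^2}{\ell^2}\ge c\,\frac{\tau^2}{\ell^2}.\qedhere
\]
\end{proof}

Let $H$ be the matrix in \eqref{eq:border} and let $M:=A+\omega-W$. Then $|\det H|=|\det M|\,|a-(b,M^{-1}b)|$. We apply Lemma \ref{lem:KR} with $\Xi(M,\phi)=|\det M|\,|a-(M\phi,\phi)|$. The resulting identity holds for a dense set of pairs $(a,b)$. Both of its sides, and both sides of \eqref{eq:border}, are multiplied by $\tau^2$ under $(a,b)\mapsto(\tau^2a,\tau b)$. Also, $\E|\det H|$ and $\Lambda$ are continuous in $(a,b)$. We may therefore assume that the identity holds for our pair $(a,b)$, and that
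\[
y:=A^{-1}b\quad\text{satisfies}\quad\|y\|=1.
\]
For the rest of this section put
\[
\theta:=a-(b,y),\qquad\vartheta:=\theta/\ell,\qquad G_z:=(A-z)^{-1},\qquad y_z:=G_zb=AG_zy.
\]
By \eqref{eq:LI} and Lemma \ref{lem:I}, it suffices to prove
\begin{equation}\label{eq:goal}
\E|\det H|=Z\,\eps\,\big(\mathcal I_k(\vartheta)+\tO(\eps)(1+|\vartheta|)\big).
\end{equation}

\begin{lemma}\label{lem:rep}
For $x\in\R$, $\rho>0$ and $u\in\Sp$ let
\begin{gather*}
w:=(A-x)u-\rho b,\qquad T:=(y,w)+x(y,u),\qquad r(z):=\rho(u,y_z)^2+(u,G_zu)\big(T-\rho z(y,y_z)\big),\\
\mathcal D:=\frac1{24\pi s^3}\int_\Gamma\int_\Gamma(z_1-z_2)^4\prod_{j=1,2}e^{f(z_j)}r(z_j)\,\frac{dz_j}{i}.
\end{gather*}
Then $\mathcal D\ge0$ and
\begin{equation}\label{eq:rep}
\frac{\E|\det H|}{Z}=\int_\R\frac{e^{-(2\omega x+x^2)/2s}\det A}{\sqrt{2\pi s}}\,dx\int_0^\infty d\rho\int_\Sp du\ \varphi(w)\,|\rho\theta-T|\,\mathcal D.
\end{equation}
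\end{lemma}

\begin{proof}
Since $b=Ay$, we have $T=(b,u)-\rho(b,y)$. Hence $a-(b,u/\rho)=(\rho\theta-T)/\rho$. Also $(b,G_zb)=(b,y)+z(y,y_z)$, so \eqref{eq:schur} gives
\[
\det\big((A-z)[u,\rho b]\big)=\rho\,r(z)\det(A-z).
\]
In Lemma \ref{lem:dual} substitute $i\eta_j=\omega+z_j$, and note that $e^{(\omega+z)^2/2s}\det(A-z)=Ze^{f(z)}$. The integrand is a polynomial times a Gaussian, so both contours can be moved to $\Gamma$. We obtain
\[
\E[(\det M)^2\mid Mu=\rho b]=Z^2\rho^2\mathcal D.
\]
Inserting this in Lemma \ref{lem:KR}, with $\lambda=\omega+x$, gives \eqref{eq:rep}.
\end{proof}

We next localise \eqref{eq:rep}. Let $\mathcal G$ be the set of $w\in\R^n$ such that
\[
\|w\|\le L,\qquad|(y,A^{-j}w)|\le L^2\sqrt s\quad(j=0,1),\qquad|(w,A^{-j}w)-s\Tr A^{-j}|\le L^2\sqrt s\quad(j=2,3).
\]
Let $\mathcal G'$ be defined in the same way with all the right sides halved. Since $\|A^{-1}\|_{\rm op}\le1$, the Gaussian tail bound and Bernstein's inequality give
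\begin{equation}\label{eq:good}
\int_{w\notin\mathcal G'}\varphi(w)\,dw\lesssim e^{-cL^4}.
\end{equation}
If $w\notin\mathcal G$ and $\tau\in[1-\frac1N,1]$, then $\tau w\notin\mathcal G'$.

\begin{lemma}\label{lem:tail}
The part of the integral \eqref{eq:rep} where $|x|>L\ell$ or $w\notin\mathcal G$ is $O(e^{-cL^2})(1+|\theta|)$.
\end{lemma}

\begin{proof}
Put $Y:=1+|x|+\|w\|$. From $\rho y=u-A^{-1}(w+xu)$ we get
\begin{equation}\label{eq:rhoY}
\rho\le Y\quad\text{and}\quad|T|\le Y\qquad\text{whenever }\|u\|\le1.
\end{equation}
For $z\in\Gamma$ we have $|a_j-z|\ge a_j$, so $\|G_z\|_{\rm op}\le1$ and $\|y_z\|\le1$. Hence
\begin{equation}\label{eq:rbound}
|r(z)|\le2Y(1+|z|)\qquad(z\in\Gamma,\ u\in\Sp).
\end{equation}
Lemma \ref{lem:f} now gives $\mathcal D\lesssim s^{-3}\ell^6Y^2\lesssim NY^2$, and therefore $|\rho\theta-T|\,\mathcal D\lesssim N(1+|\theta|)Y^3$.

Replacing $(u,\rho)$ by $(\tau u,\tau\rho)$ with $\tau\in[1-\frac1N,1]$ replaces $w$ by $\tau w$. This increases $\varphi(w)$ and decreases $Y$ by a factor at most $2$. By Lemma \ref{lem:ball}(i) we may thus integrate $\varphi(w)Y^3$ over the unit ball instead of the sphere. The cost is a factor $CN$, and the condition $w\notin\mathcal G$ becomes $w\notin\mathcal G'$.

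Consider first $|x|>L\ell$. Let $s':=s/(1-\frac1N)$, so that $\frac1s-\frac1{s'}=\frac1t$. By \eqref{eq:rhoY}, on the unit ball
\[
\varphi(w)Y^3\lesssim\frac{(1+|x|)^5}{(1+\rho)^2}\,(2\pi s)^{-n/2}e^{-\|w\|^2/2s'}.
\]
Lemma \ref{lem:ball}(ii) then gives
\[
e^{-(2\omega x+x^2)/2s}\det A\int_0^\infty d\rho\int_{\|u\|\le1}\varphi(w)Y^3\,du\lesssim(1+|x|)^5e^{-\re f(x+i\eta)}.
\]
We choose $\eta=0$ for $x<0$ and $\eta=x\tan(\pi/5)$ for $x>0$. By Lemma \ref{lem:f} the right side is at most $C(1+|x|)^5e^{-cx^2/\ell^2}$. This region therefore contributes at most $N^Ce^{-cL^2}(1+|\theta|)$.

Now let $|x|\le L\ell$. We change variables from $u$ to $w$, with Jacobian $\det(A-x)$, and use $\rho\le Y$. This gives
\[
e^{-(2\omega x+x^2)/2s}\det A\int_0^\infty d\rho\int_{\|u\|\le1}\varphi(w)Y^3\,\mathbf 1_{w\notin\mathcal G'}\,du\le e^{-f(x)}\int_{w\notin\mathcal G'}\varphi(w)Y^4\,dw.
\]
Here $e^{-f(x)}\lesssim e^{L^3}$ by Lemma \ref{lem:f}. The last integral is $O(e^{-cL^4})$ by \eqref{eq:good} and the Cauchy--Schwarz inequality.
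\end{proof}

In the remaining region we use $w$ as the integration variable. Fix $w\in\mathcal G$ and set
\[
x=\ell\bar x,\qquad\rho=\sqrt{\hk}\,\bar\rho,\qquad\xi:=\frac{(y,w)}{\sqrt s},\qquad u:=\rho y_x+G_xw,\qquad\Phi(\bar x,\bar\rho):=\frac{\|u\|^2-1}{\hk}.
\]
The constraint $u\in\Sp$ becomes $\Phi=0$.

\begin{lemma}\label{lem:local}
Let $w\in\mathcal G$. The function $\Phi$ has no zeros with $|\bar x|\le L$ and $\bar\rho>L$, and $\|\Phi-\Phi_k\|_{C^1(\mathcal R)}=\tO(\eps)$. At its zeros in $\mathcal R$,
\[
\frac{e^{-f(x)}}{\sqrt{2\pi}}\,|\rho\theta-T|\,\mathcal D=\sqrt s\,\big(F_k(\bar x,\bar\rho)+\tO(\eps)(1+|\vartheta|)\big).
\]
\end{lemma}

\begin{proof}
For complex $|z|\le L\ell$ we have $G_z=A^{-1}+\tO(\ell)$ and $y_z=y+zG_zy=y+\tO(\ell)$. For $|x|\le L\ell$ we also have $G_x^2=A^{-2}+2xA^{-3}+\tO(\ell^2)$. By \eqref{eq:hyp} and the definition of $\mathcal G$,
\[
\|y_x\|^2=1+\tO(\ell),\qquad(y_x,G_xw)=\tO(\ell),\qquad\|G_xw\|^2=1-\kappa+2\gamma x+\tO(\sqrt s).
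\]
Expanding $\|u\|^2$ gives $\Phi=\Phi_k+\tO(\eps)(1+\bar\rho^2)$. This excludes zeros with $\bar\rho>L$, and it shows that $\Phi-\Phi_k=\tO(\eps)$ on $\mathcal R$.

On $\mathcal R$ we have $u=A^{-1}w+\tO(\sqrt{\hk})$. Hence, for $|z|\le L\ell$,
\begin{equation}\label{eq:forms}
(u,y_z)=\rho+\tO(\ell)=\sqrt{\hk}\,\big(\bar\rho+\tO(\eps)\big),\qquad
(u,G_zu)=\gamma+\tO(\sqrt{\hk})=\frac{\hk}{\ell}\big(k_3+\tO(\eps)\big).
\end{equation}
Since $\partial_\rho\|u\|^2=2(u,y_x)$ and $\partial_x\|u\|^2=2(u,G_xu)$, we obtain $\nabla\Phi=(2k_3,2\bar\rho)+\tO(\eps)$. This proves the $C^1$ estimate.

From \eqref{eq:forms} we also get $T=\sqrt s\,(\xi+\bar x\bar\rho+\tO(\eps))$. Therefore
\[
\rho\theta-T=\sqrt s\,\big(\bar\rho(\vartheta-\bar x)-\xi+\tO(\eps)\big),
\]
and for $|z|\le L$
\[
r(\ell z)=\hk^{3/2}\Big(\bar\rho^3+k_3\big(\xi+\bar\rho(\bar x-z)\big)+\tO(\eps)\Big).
\]
In the definition of $\mathcal D$ we rescale $z_j$ by $\ell$ and note that $\ell^6\hk^3=s^3$. The region where some $|z_j|>L$ contributes $O(e^{-cL^2})$, by Lemma \ref{lem:f} and \eqref{eq:rbound}, and the same is true for $\mathcal D_k$. In the complementary region we use the first claim of Lemma \ref{lem:f} and $|e^{f_k}|\le1$ on $\Gamma$. This gives $\mathcal D=\mathcal D_k(\bar x,\bar\rho,\xi)+\tO(\eps)$.

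Finally $e^{-f(x)}=e^{-f_k(\bar x)}(1+\tO(\eps))$, and this is bounded at the zeros of $\Phi$ by \eqref{eq:fk}. Multiplying the three estimates completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:border}]
Surface measure on $\Sp$ is $2\delta(\|u\|^2-1)\,du$, and $dw=\det(A-x)\,du$ at fixed $(x,\rho)$. For $w\in\mathcal G$ the gradient of $\Phi$ does not vanish on its zero set, by Lemmas \ref{lem:local} and \ref{lem:stab}. So the coarea formula applies, and the part of \eqref{eq:rep} with $|x|\le L\ell$ and $w\in\mathcal G$ equals
\[
\frac{\ell\sqrt{\hk}}{\hk\sqrt s}\int_{\mathcal G}\varphi(w)\,dw\int_{\mathcal R}\frac{e^{-f(x)}}{\sqrt{2\pi}}\,|\rho\theta-T|\,\mathcal D\ d\mm_\Phi.
\]
The constant in front is $1/\hk$. By the same two lemmas, this expression is
\[
\eps\int_{\mathcal G}\varphi(w)\Big(\int_{\bar\rho>0}F_k\,d\mm_{\Phi_k}+\tO(\eps)(1+|\vartheta|)\Big)dw.
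\]
Under $\varphi$ the variable $\xi$ is standard Gaussian. By \eqref{eq:fk} and \eqref{eq:mass} the inner integral is at most $C(1+|\vartheta|)(1+|\xi|)^3$. Hence \eqref{eq:good} allows us to replace $\mathcal G$ by $\R^n$ with an error $O(e^{-cL^4})(1+|\vartheta|)$. Together with Lemma \ref{lem:tail} this proves \eqref{eq:goal}. Since $\eps\simeq1/(\sqrt N\kappa_N)$, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sect:general}

By scaling we take $t=1$, so $s=1/N$ and all constants are absolute. Put $M:=D-W$, $\nu:=\nu_D$, $\mu:=\nu\boxplus\mu_{{\rm sc},1}$ and
\begin{gather*}
U(x,\eta):=\frac{x^2-\eta^2}{2}+\int\log|\lambda-x-i\eta|\,\nu(d\lambda),\qquad
\eta(x):=\inf\Big\{\eta\ge0:\int\frac{\nu(d\lambda)}{(x-\lambda)^2+\eta^2}\le1\Big\},\\
\psi(x):=x+\int\frac{(x-\lambda)\,\nu(d\lambda)}{(x-\lambda)^2+\eta(x)^2}.
\end{gather*}
We use the following results of Biane \cite{Bia}. The measure $\mu$ has a bounded density, the function $\eta(\cdot)$ is continuous, and $\psi$ is an increasing homeomorphism of $\R$. There is an analytic self-map $\Omega$ of the upper half-plane, continuous up to $\R$, such that
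\[
\int\frac{\mu(d\lambda)}{z-\lambda}=\int\frac{\nu(d\lambda)}{\Omega(z)-\lambda}=z-\Omega(z),\qquad\Omega(\psi(x))=x+i\eta(x).
\]

\begin{lemma}\label{lem:U}
Let $x_0:=\psi^{-1}(0)$ and $U_0:=\int\log|\lambda|\,\mu(d\lambda)$. For all real $x$ and $\eta$,
\[
U(x_0,\eta)\le U_0-\tfrac12(|\eta|-1)_+^2,\qquad U(x,\eta(x))\ge U_0+\tfrac12(|x|-1)_+^2.
\]
\end{lemma}

\begin{proof}
In the upper half-plane,
\[
\int\log(z-\lambda)\,\mu(d\lambda)=\int\log(\Omega(z)-\lambda)\,\nu(d\lambda)+\tfrac12(z-\Omega(z))^2,
\]
because the two sides have the same derivative and their difference vanishes at $i\infty$. Taking real parts and letting $z\to0$ gives $U_0=U(x_0,\eta(x_0))$.

The function $U(x,\cdot)$ is strictly concave in $\eta^2$ and is maximal at $\eta(x)$. Moreover $\partial_\eta U\le1/\eta-\eta\le1-\eta$ for $\eta\ge1$. This proves the first bound. By the envelope theorem, $x\mapsto U(x,\eta(x))$ has derivative $\psi$, so it is minimal at $x_0$. The Cauchy--Schwarz inequality gives $|\psi(x)-x|\le1$, and the second bound follows.
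\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
In \eqref{eq:dual} replace $i\eta_j$ by $x_0+i\eta_j$, which is a shift of contour. By Lemma \ref{lem:U},
\[
(\E|\det M|)^2\le\E(\det M)^2\lesssim N^3\Big(\int_\R(1+|\eta|)^4e^{NU(x_0,\eta)}d\eta\Big)^2\lesssim N^3e^{2NU_0}.
\]

For the lower bound, fix an eigenvalue $d$ of $D$ and take $b$ in the non-empty open set where $1<\|b\|<2$ and $\|Db-db\|<1$. Let $\phi:=M^{-1}b$ and $\zeta:=Mb-db$. Since $\E\|Wb\|^2\le6$, we have $\|\zeta\|\le11$ with probability at least $0.9$. By \cite[Theorem 1]{APSSS}, $\P(\|M^{-1}\|_{\rm op}\ge\tau N)\le C/\tau$ for $\tau\ge1$, uniformly in $D$. The identities $\|b\|^2=(db+\zeta,\phi)$ and $d\phi=b-M^{-1}\zeta$ therefore show that, for a suitable absolute constant $C_1$, the event
\[
\mathcal B:=\Big\{\frac1{\|\phi\|}\in J\Big\},\qquad J:=\Big[\frac{1+|d|}{C_1N},\ 11(1+|d|)\Big],
\]
has probability at least $1/2$.

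Choose such a $b$ for which Lemma \ref{lem:KR} holds with $\Xi(M,\phi)=\mathbf 1_J(1/\|\phi\|)/|\det M|$. We then apply both parts of Lemma \ref{lem:ball}, with $\eta=\eta(x)$, and Lemma \ref{lem:U}:
\begin{align*}
\E\frac{\mathbf 1_{\mathcal B}}{|\det M|}&=\int_\R\frac{e^{-Nx^2/2}\,dx}{\sqrt{2\pi/N}}\int_J\frac{d\rho}{\rho}\int_\Sp\varphi\big((D-x)u-\rho b\big)\,du\\
&\lesssim N^{3/2}\log N\int_\R e^{-NU(x,\eta(x))}dx\lesssim N^{3/2}(\log N)\,e^{-NU_0}.
\end{align*}
By the Cauchy--Schwarz inequality,
\[
\frac14\le\P(\mathcal B)^2\le\E|\det M|\cdot\E\frac{\mathbf 1_{\mathcal B}}{|\det M|}.
\]
This gives the lower bound.

To see that the order of the error is optimal, take $D=2I$, for which $U_0=1/2$. Theorem \ref{thm:border} with $n=N$, $A=I$, $\omega=\gamma=a=1$, $\kappa=0$ and $b=0$ gives $\E|\det M|\simeq N^{1/6}e^{N/2}$.
\end{proof}

\section{The Bray--Moore determinant}\label{sect:TAP}

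We return to the notation of Section \ref{sect:intro}. The following facts about \eqref{eq:Ups} are essentially contained in \cite{FMM,BCG}.

\begin{lemma}\label{lem:var}
The minimum in \eqref{eq:Ups} is attained at a unique point $g_*\in(0,1-Q]$. We have
\[
0<G\le I,\qquad tg_*=s\Tr G,\qquad\kappa\ge0.
\]
Moreover $g_*=1-Q$ if and only if $s\sum_i(1-m_i^2)^2\le1$, and $\kappa=0$ if and only if equality holds there.
\end{lemma}

\begin{proof}
Let $R(g)$ be the function minimised in \eqref{eq:Ups}. Its derivative is
\[
R'(g)=t\Big(g-\frac1N\Tr\big(D_N(m)-tg\big)^{-1}\Big).
\]
This is strictly concave on $(-\infty,1-Q]$, negative for $g\le0$, and zero at $1-Q$. Hence the unique minimiser is the smallest zero $g_*$ of $R'$, and $t\kappa=R''(g_*)\ge0$. If $R''(1-Q)=t(1-s\sum_i(1-m_i^2)^2)$ is non-negative, then $g_*=1-Q$. Otherwise $g_*<1-Q$ and $R''(g_*)>0$. Finally $G_{ii}^{-1}=(1-m_i^2)^{-1}+t(1-Q-g_*)\ge1$.
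\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H:=-\nabla^2\FTAP(m)$, $e:=m/\|m\|$ and $\omega:=tg_*$. By \eqref{eq:derivs}, the condition $\nabla\FTAP(m)=0$ is equivalent to $Hm=-v$. Choose an orthonormal basis with first vector $e$. In this basis the conditional law of $H$ is that of the matrix in \eqref{eq:border} with $n=N-1$, where $A$ is the compression of $G^{-1}$ to $m^\perp$ and
\[
a=-\frac{(m,v)}{\|m\|^2},\qquad b=-\frac{v-(e,v)e}{\|m\|}.
\]
We have $A\ge I$, and by interlacing $0\le\Tr G^j-\Tr A^{-j}\le1$ for $j=1,2,3$. Together with Lemma \ref{lem:var} and \eqref{eq:kappa}, this verifies \eqref{eq:hyp}. From \eqref{eq:block}, \eqref{eq:Ups} and \eqref{eq:theta} we get
\begin{equation}\label{eq:dict}
e^{\omega^2/2s}\det A=(e,Ge)\,e^{N\Upsilon},\qquad\theta=(e,Ge)\big(a-(b,A^{-1}b)\big),\qquad\chi=(e,Ge)\|A^{-1}b\|^2.
\end{equation}
Since $\Lambda$ is homogeneous of degree one, Theorem \ref{thm:border} gives the asymptotic formula. Finally, $\Lambda(\theta,\chi)=0$ if and only if $\theta=\chi=0$. By \eqref{eq:dict} this means $a=0$ and $b=0$, that is $v=0$.
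\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For large $N$, \eqref{eq:LI} and Lemma \ref{lem:I} give $\Lambda(\theta,\chi)\simeq\hk^{-1/2}(|\theta|+\ell\chi)$, the case $\chi=0$ following by continuity. This proves (i) for large $N$.

For each of the finitely many remaining $N$ we use compactness. With $B:=A^{-1}$, $X:=\omega-W$, $y:=Bb$ and $\theta':=a-(b,y)$, the Schur formula gives
\[
\frac{\det H}{\det A}=\theta'\det(I+BX)+\big(y,X\adj(I+BX)\,y\big).
\]
As a polynomial in $X$ this is non-zero whenever $(\theta',y)\ne0$: its constant term is $\theta'$, and if $\theta'=0$ its linear term is $(y,Xy)$. Its expected modulus is thus continuous and positive on the compact set where $0\le B\le I$, $0\le\omega\le t$ and $|\theta'|+\|y\|^2=1$. By homogeneity, $\E|\det H|\simeq(|\theta'|+\|y\|^2)\det A$. In view of \eqref{eq:dict}, this is (i).

For (ii), suppose first that $\kappa\ge(s\gamma^2)^{1/3}$. Then $k_2=1$ and $k_3\lesssim(N\kappa^3)^{-1/2}$. The claim follows from Theorem \ref{thm:main}, \eqref{eq:LI} and \eqref{eq:gauss}, because $\sqrt2\,\ell=2\beta/\sqrt{N\kappa}$. In the opposite case $N\kappa^3\simeq1$, and (ii) follows from (i).

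For (iii), note that $\mathcal P(m)=|a|+\|b\|^2$. Let $\Delta:=\|G^{-1}\|_{\rm op}\le(1+t)\max_i(1-m_i^2)^{-1}$. Since $\Delta^{-1}\le(e,Ge)\le1$ and $I\le A\le\Delta$, \eqref{eq:dict} gives
\[
\|b\|^2\le\Delta^3\chi,\qquad|a|\le\Delta|\theta|+\|b\|^2,\qquad|\theta|+\chi\le2\mathcal P(m).
\]
Hence $\mathcal P(m)/(2\Delta^3)\le|\theta|+\chi\le2\mathcal P(m)$. By (i), the ratio $\mathcal E_N(m)e^{-N\Upsilon}/(|\theta|+\chi)$ lies between $cN^{-1/2}$ and $CN^{1/6}$. This proves (iii).
\end{proof}

\begin{remark}\label{rem:sharp}
Take $h=0$ and $m=(m_1,0,\dots,0)$ with $m_1$ close to $1$. Then $b=0$, $\mathcal P(m)=|a|>0$ and $\theta=G_{11}a$, where $G_{11}\simeq1-m_1$. By Corollary \ref{cor:main}(i),
\[
\frac1N\log\mathcal E_N(m)-\Upsilon(\beta,m)-\frac1N\log\mathcal P(m)=\frac{\log(1-m_1)}{N}+O\Big(\frac{1+\log N}{N}\Big).
\]
At $m_1=1-e^{-c_0\sqrt N}$ this is asymptotic to $-c_0N^{-1/2}$, and at fixed $N$ it tends to $-\infty$ as $m_1\to1$. So $N^{-1/2}$ is the exact order of the error in \eqref{eq:BCG}, and \eqref{eq:BCG} fails without the cutoff.
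\end{remark}

\end{document}
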